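\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Id}{\operatorname{I}}
\newcommand{\Sac}{\Sigma_{\mathrm{ac}}}
\newcommand{\sac}{\sigma_{\mathrm{ac}}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\sfU}{\mathsf{U}}
\newcommand{\sfW}{\mathsf{W}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
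\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Finitely valued block Jacobi matrices]{Finitely valued block Jacobi matrices with prescribed absolutely continuous spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Block Jacobi matrix, absolutely continuous spectrum, Kotani theory, ergodic operators, periodic graphs}
\subjclass[2020]{Primary 47B36}

\begin{document}

\begin{abstract}
We study whether the theorem of Kotani and Remling, by which a finitely valued scalar Jacobi matrix with some absolutely continuous spectrum is eventually periodic, has a counterpart for block Jacobi matrices. We show that it has none, even up to direct sums and unitary equivalence. One finite set of real $6\times6$ blocks suffices to realize every compact subset of $[-1,1]$, up to arbitrarily small measure, as the absolutely continuous spectrum of an ergodic operator. In particular, this spectrum can be a Cantor set. Without ergodicity, every Borel subset of $[-1,1]$ occurs as its essential support. As an application we construct a two-valued ergodic potential on a $\ZZ$-periodic graph for which the absolutely continuous spectrum of the Schr\"odinger operator is a Cantor set.
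\end{abstract}

\maketitle

\section{Introduction}

Let $A_n$ and $B_n$, $n\in\NN_0$, be $d\times d$ matrices with $\det A_n\neq0$ and $B_n=B_n^*$. They are the \emph{Jacobi parameters} of the \emph{block Jacobi matrix}
\[
J=\begin{pmatrix}
B_0&A_0&&\\ A_0^*&B_1&A_1&\\ &A_1^*&B_2&\ddots\\ &&\ddots&\ddots
\end{pmatrix}.
\]
Our parameters are always bounded, so $J$ is a self-adjoint operator in $\ell^2(\NN_0,\CC^d)$. Two-sided sequences define in the same way an operator $J^\ZZ$ in $\ell^2(\ZZ,\CC^d)$. For a self-adjoint operator $H$ we write $\Sac(H)$ for the essential support of its absolutely continuous (a.c.) part. This set is determined up to Lebesgue measure zero, and its essential closure is the a.c.\ spectrum $\sac(H)$.

Block Jacobi matrices describe operators on strips and quasi-one-dimensional graphs, difference equations of higher order, and matrix orthogonal polynomials, see \cite{DPS}. A basic question about them is which parts of the scalar theory of the a.c.\ spectrum remain true for $d>1$. The description by Lyapunov exponents was extended by Kotani--Simon in \cite{KS}. The transfer matrix criteria of Last--Simon \cite{LS} were adapted by Oliveira--Carvalho in \cite{OC}. Moszy\'nski--\'Swiderski \cite{MS} extended a part of the subordinacy theory of Khan--Pearson \cite{KP} by means of barrier nonsubordinacy. In this article we turn to the rigidity part of the scalar theory.

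\begin{definition}
We call $J$ \emph{finitely valued} if the set of pairs $\{(A_n,B_n):n\in\NN_0\}$ is finite.
\end{definition}

For $d=1$, Kotani \cite{Kotani} proved that a finitely valued ergodic operator with $\sac\neq\emptyset$ is periodic. Remling \cite{Remling} proved that every finitely valued $J$ with $\sac(J)\neq\emptyset$ is eventually periodic. These results underlie the spectral theory of one-dimensional quasicrystals, see \cite{Damanik}. Versions of them are known for continuum operators \cite{KLS}, radial trees \cite{BF,ESS} and metric tiling graphs \cite{BS}. For block Jacobi matrices with real positive definite $A_n$, eventual periodicity was recently obtained by Carvalho--Freitas \cite{CF} when the a.c.\ spectrum has the \emph{full} multiplicity $d$; see also \cite{Acharya}.

Without full multiplicity the literal statement fails for a trivial reason: one can take the direct sum of a periodic and an aperiodic matrix. The periodic summand may be less visible, as for the random waveguides of \cite{KK}. The real question is whether a periodic summand is the only possible source of a.c.\ spectrum. If it were, the a.c.\ spectrum of a finitely valued matrix would be a finite union of intervals. We show that it can be almost any set.

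\begin{theorem}[see Theorem~\ref{thm:erg}]\label{thm:A}
For every $d\geq6$ there is a finite set $\calF$ of pairs $(A,B)$ of real $d\times d$ matrices, with $\det A\neq0$ and $B=B^*$, which has the following property. For every compact $G\subset[-1,1]$ and every $\eta>0$ there is a stationary ergodic $\calF$-valued process $(A_n,B_n)_{n\in\ZZ}$ such that almost surely
\[
\sac(J)\subset G\qquad\text{and}\qquad |G\setminus\Sac(J)|<\eta .
\]
The same holds for $J^\ZZ$.
\end{theorem}

If $G$ is nowhere dense and $\eta<|G|$, then $\sac(J)$ is a Cantor set. Consequently, no part of $J$ is unitarily equivalent to a periodic block Jacobi operator. If we do not ask for ergodicity, there is no loss of measure.

\begin{theorem}[see Section~\ref{sec:half}]\label{thm:B}
With the same $\calF$, every Borel set $G\subset[-1,1]$ equals $\Sac(J)$ for some $\calF$-valued $J$.
\end{theorem}

After scaling, this gives a classification: the a.c.\ spectra of finitely valued block Jacobi matrices are exactly the compact sets which equal their essential closure. The phenomenon of Theorem~\ref{thm:A} also occurs for ordinary Schr\"odinger operators, in which only the potential varies.

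\begin{theorem}[see Section~\ref{sec:graph}]\label{thm:C}
There are a connected simple graph $\Gamma$ of bounded degree, on which $\ZZ$ acts freely with finitely many orbits, and a stationary ergodic potential $V:\Gamma\to\{-1,1\}$ such that $\sac(A_\Gamma+V)$ is almost surely a Cantor set. Here $A_\Gamma$ is the adjacency operator.
\end{theorem}

Let us point out what is not covered. We do not know whether such examples exist for $2\leq d\leq5$, or for $A_n\equiv\Id$, which includes the Cartesian strip. The subshifts that we construct are not minimal. We also do not know whether the loss $\eta$ in Theorem~\ref{thm:A} can be avoided.

The proof has two steps. First, we read a finite piece of the matrix as a network of $d$ parallel lanes. We show that words over one finite alphabet approximate an arbitrary energy dependent scatterer in one lane, with an error which decays faster than any power of the length. Here we use the Solovay--Kitaev theorem \cite{DN} and the lattice factorization of lossless filters \cite{VH}, known also from quantum signal processing \cite{LC}. The idea of composing unitary gates by scattering on a graph is that of Childs \cite{Childs}. This step is enough for Theorem~\ref{thm:B}.

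The second step deals with ergodicity. Every word must now recur with positive frequency, while its error is fixed once the word is chosen. We repeat the word periodically, so that the total reflection comes from the two ends of the run, and cancel it by weak scatterers placed in the empty spaces. This replaces an error $\varepsilon$ by $\varepsilon^{5/4}$ and costs a small set of energies. The cancellation is modelled on constructions of Menshov type in harmonic analysis, see \cite{KO,NO}. Periodic approximation with a small loss of energies at each step was used by Avila \cite{Avila} for potentials with infinitely many values.

In Section~\ref{sec:2} we introduce words and their scattering matrices and relate them to the a.c.\ spectrum. Section~\ref{sec:3} contains the main result, Theorem~\ref{thm:words}, its spectral consequence, Theorem~\ref{thm:erg}, and both steps of the proof. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{sec:4}.

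\section{Preliminaries}\label{sec:2}

\subsection{Notation and conventions}
We fix $d\geq6$. The coordinate axes $\CC e_1,\dots,\CC e_d$ of $\CC^d$ are called \emph{lanes}. We write $\top$ for the transpose, and $|\cdot|$ for both the Lebesgue measure of a set and the length of a word. On the unit circle we put $\zeta=e^{ik}$, where $k$ runs over
\[
\Delta=(0,\tfrac\pi2)\qquad\text{or}\qquad \Delta_0=[\tfrac\pi6,\tfrac\pi3].
\]
The map $k\mapsto2\cos2k$ sends these intervals onto $(-2,2)$ and $[-1,1]$. Null sets of $k$ are ignored. The letter $C$ denotes constants which do not depend on the words under consideration. Recall that finite rank perturbations do not change $\Sac$.

\subsection{Words, waves and scattering matrices}
A \emph{letter} is a real symmetric orthogonal matrix
\[
\Theta=\begin{pmatrix}\sfr&\sft^\top\\ \sft&\sfr'\end{pmatrix}
\]
with $d\times d$ blocks. It is \emph{regular} if $\det\sft\neq0$, and a word is regular if all its letters are. A \emph{wave} in a word $w=\Theta_0\cdots\Theta_{N-1}$ is a sequence of right-moving and left-moving amplitudes $x_j,y_j\in\CC^d$, $0\leq j\leq N$, such that
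\begin{equation}\label{eq:wave}
\binom{y_j}{x_{j+1}}=\zeta\,\Theta_j\binom{x_j}{y_{j+1}} .
\end{equation}
Given the \emph{input} $(x_0,y_N)$, this is a linear system for the other $2dN$ coordinates. Its matrix is the identity minus $\zeta$ times a contraction. So the input determines the wave for $|\zeta|<1$ and for all but finitely many $|\zeta|=1$. The \emph{scattering matrix} is defined by
\[
\binom{y_0}{x_N}=S_w\binom{x_0}{y_N},\qquad
S_w=\begin{pmatrix}R_w&T_w^\top\\ T_w&R'_w\end{pmatrix}.
\]
Its entries are real rational functions of $\zeta$ of degree at most $2dN$. For two waves, the Wronskian $x_j^\top\tilde y_j-y_j^\top\tilde x_j$ does not depend on $j$, so $S_w$ is symmetric, as the notation indicates. The flux $\norm{x_j}^2-\norm{y_j}^2$ is non-increasing in $j$ for $|\zeta|<1$ and constant for $|\zeta|=1$. Hence $S_w$ is a contraction in the disc and unitary on the circle. Moreover, $R_w(0)=R'_w(0)=0$.

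At the junction of two words $u$ and $v$, a wave in $uv$ has the amplitudes
\begin{equation}\label{eq:junction}
x=(\Id-R'_uR_v)^{-1}(T_ux_0+R'_uT_v^\top y_N),\qquad y=R_vx+T_v^\top y_N .
\end{equation}
Consequently,
\begin{equation}\label{eq:star}
T_{uv}=T_v(\Id-R'_uR_v)^{-1}T_u,\qquad R_{uv}=R_u+T_u^\top R_v(\Id-R'_uR_v)^{-1}T_u .
\end{equation}
In particular, $T_w$ vanishes at $0$ to order at least $|w|$, and $\norm{T_w}\leq|\zeta|^{|w|}$ in the disc.

\begin{lemma}\label{lem:weak}
Let $w=w_1vw_2$, $\tilde w=w_1\tilde vw_2$ and $0<s\leq1$. Outside a set of $k$ of measure at most $s$:
\begin{enumerate}[label=(\alph*)]
\item every wave in $w$ with unit input has amplitudes at most $C/s$ at both ends of $v$;
\item $\norm{T_w}\leq Cs^{-2}\norm{T_v}$ and $\norm{R_{vw_2}-R_v}\leq Cs^{-1}\norm{T_v}$;
\item $\norm{S_w-S_{\tilde w}}\leq Cs^{-2}\norm{S_v-S_{\tilde v}}$.
\end{enumerate}
\end{lemma}
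\begin{proof}
Let $\Phi$ be analytic in the disc, with $\norm\Phi\leq1$ and $\Phi(0)=0$. Then $(\Id-\Phi)^{-1}$ has positive real part and equals $\Id$ at $0$. Kolmogorov's weak type inequality \cite[Chapter III]{Garnett}, applied to its quadratic form, gives
\begin{equation}\label{eq:kolm}
\big|\{k:\norm{(\Id-\Phi(e^{ik}))^{-1}}>C/s\}\big|\leq s .
\end{equation}
Now (a) follows from \eqref{eq:junction} and (b) from \eqref{eq:star}. For (c), take waves in $w$ and $\tilde w$ with inputs $\xi$ and $\tilde\xi$. Let $\xi_v$ and $\tilde\xi_v$ be the inputs of their restrictions to $v$ and $\tilde v$. Their Wronskian is constant along $w_1$ and along $w_2$, whence
\[
\xi^\top(S_{\tilde w}-S_w)\tilde\xi=\xi_v^\top(S_{\tilde v}-S_v)\tilde\xi_v .
\]
It remains to use (a).
\end{proof}

\subsection{The operator of an infinite word and its a.c.\ spectrum}
Let $\omega=(\Theta_n)$ be a one-sided or two-sided infinite regular word. Let $\Theta_n$ act on the sites $n$ and $n+1$ of a $\CC^d$-valued sequence, and put $H_\omega=\sum_n\Theta_n$. This is the block Jacobi operator with $A_n=\sft_n^\top$ and $B_n=\sfr_n+\sfr'_{n-1}$, where $B_0=\sfr_0$ in the one-sided case. We have $\norm{H_\omega}\leq2$. Set
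\[
\calK(\omega)=\{k\in\Delta:2\cos k\in\Sac(H_\omega)\}.
\]
The next result says that $\calK(\omega)$ is determined by the finite subwords of $\omega$. It is a block form of ideas from \cite{SS,LS,BJLP}.

\begin{proposition}\label{prop:ac}
Let $\omega$ be one-sided and let $Y\subset\Delta$ be measurable. Then $|Y\cap\calK(\omega)|=0$ if and only if $\omega$ has subwords $v_j$ with $T_{v_j}\to0$ in measure on $Y$.
\end{proposition}
\begin{proof}
For $|\zeta|<1$ each $x_0$ is the input of exactly one square summable wave in $\omega$. Write $y_0=R_\omega x_0$. As before, $R_\omega$ is an analytic contraction vanishing at $0$, and the second formula in \eqref{eq:star} holds also for infinite $v$.

Put $f_j=x_j+y_j$ and $z=\zeta+\zeta^{-1}$. Since $\Theta_j^2=\Id$, \eqref{eq:wave} gives
\[
\Theta_j\binom{f_j}{f_{j+1}}=\binom{\zeta x_j+\zeta^{-1}y_j}{\zeta^{-1}x_{j+1}+\zeta y_{j+1}} .
\]
Thus $(H_\omega-z)f$ vanishes at all sites except $0$, where it equals $-\Phi x_0$ with $\Phi=\zeta^{-1}\Id+\zeta R_\omega$. The matrix Weyl function, that is, the upper left block of $(H_\omega-z)^{-1}$, is therefore $W=-(\Id+R_\omega)\Phi^{-1}$. On the circle $\Phi$ is invertible a.e.\ by \eqref{eq:kolm}, and
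\[
\Phi^*(\Im W)\Phi=-\sin k\,(\Id-R_\omega^*R_\omega).
\]
The set $\Sac(H_\omega)$ consists of the points where the boundary value of $\Im W$ is non-zero \cite[Theorem 6.1]{GT}. Hence $\calK(\omega)$ is the set where $R_\omega$ is not unitary.

Suppose that the subwords $v_j$ exist. By Lemma~\ref{lem:weak}(b) we may assume that they are prefixes of $\omega$. Then $R_{v_j}\to R_\omega$ in measure on $Y$, by \eqref{eq:star} and \eqref{eq:kolm}. Since $R_{v_j}^*R_{v_j}=\Id-T_{v_j}^*T_{v_j}$, the matrix $R_\omega$ is unitary on $Y$.

Conversely, let $R_\omega$ be unitary on $Y$ and let $v_j$ be the prefix of length $j$. By \eqref{eq:star}, $R_{v_j}\to R_\omega$ in the disc, and hence weakly in $L^2$ on the circle. For the Hilbert--Schmidt norm we get
\[
\limsup_j\int_Y\norm{T_{v_j}}_2^2=\limsup_j\int_Y\big(d-\norm{R_{v_j}}_2^2\big)\leq\int_Y\big(d-\norm{R_\omega}_2^2\big)=0.\qedhere
\]
\end{proof}

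\subsection{Removing the symmetry of the spectrum}\label{sec:szego}
The set $\Sac(H_\omega)$ is always symmetric about $0$. We remove this restriction by the Szeg\H{o} mapping (cf.\ \cite{DPS}), in the form of a standard argument on two reflections (cf.\ \cite{Halmos}).

Let $\calL=\bigoplus\Theta_{2n}$ and $\calM=\bigoplus\Theta_{2n+1}$. In the one-sided case let $\calM$ act at the site $0$ as $\sfr'_{-1}:=\Id$. Both operators are self-adjoint and unitary, and $H=\calL+\calM$ differs from $H_\omega$ by an operator of finite rank. The operator $H^2-2=\calL\calM+\calM\calL$ commutes with $\calL$. We define $J_\omega$ as its restriction to $\ker(\calL-\Id)$. Equivalently, $J_\omega$ is the compression of $2\calM$ to this subspace.

\begin{lemma}\label{lem:szego}
$J_\omega$ is a block Jacobi operator with real $d\times d$ blocks, and $(A_n,B_n)$ is a fixed function of $\Theta_{2n-1},\dots,\Theta_{2n+2}$. Moreover,
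\[
\Sac(H_\omega)=\{\pm2\cos k:k\in\calK(\omega)\},\qquad \Sac(J_\omega)=\{2\cos2k:k\in\calK(\omega)\}.
\]
\end{lemma}
\begin{proof}
Neither half of an eigenvector of a regular letter can vanish. So both eigenspaces have dimension $d$, and an orthonormal basis of $\ker(\Theta_n-\Id)$ forms a matrix $\binom{E_n}{E'_n}$ with invertible $d\times d$ blocks. Fix one real basis for each letter. Then the parameters of $J_\omega$ are
\[
A_n=2E'^{\top}_{2n}\sft_{2n+1}^\top E_{2n+2},\qquad
B_n=2E_{2n}^\top\sfr'_{2n-1}E_{2n}+2E'^{\top}_{2n}\sfr_{2n+1}E'_{2n}.
\]
The self-adjoint operator $X=i(\calL\calM-\calM\calL)$ anticommutes with $\calL$ and $\calM$, and $X^2=H^2(4-H^2)$. Thus $\ker X$ is spanned by eigenvectors of $H$. On its orthogonal complement, $\operatorname{sgn}X$ is a unitary operator which turns $H$ into $-H$ and exchanges the two eigenspaces of $\calL$. Both formulas follow.
\end{proof}

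\section{A scattering approach to prescribing the a.c.\ spectrum}\label{sec:3}

Our constructions depend on an integer $h$, which is always assumed to be large. A quantity is \emph{negligible} if it is $O(h^{-s})$ for every $s$, uniformly in the other parameters. When a statement assumes bounds on derivatives with constants $C_s$, the implied constants and the required size of $h$ may depend on them. For functions of $k$ we write $f\simeq g$ on $Y$ if $\norm{f-g}$ is negligible on $Y$ outside a set of negligible measure. By default $Y=\Delta$. Polynomially many such relations can be added. By Lemma~\ref{lem:weak}, on any $Y$,
\begin{equation}\label{eq:stable}
T_v\simeq0\ \Longrightarrow\ T_{w_1vw_2}\simeq0,\qquad
S_v\simeq S_{\tilde v}\ \Longrightarrow\ S_{w_1vw_2}\simeq S_{w_1\tilde vw_2}.
\end{equation}

\subsection{The alphabet. Gates and mirrors}
Fix $\chi\in C_c^\infty(\Delta)$ equal to $1$ on $\Delta_0$. Choose positive rational numbers $a,\rho$ with $a^2+\rho^2=1$ and $\rho<\frac12$. We take $a$ so close to $1$ that
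\[
\gamma(k)=\arcsin(a^{-1}\sin k)-k
\]
is smooth near the support of $\chi$ and satisfies
\begin{equation}\label{eq:gamma}
|(\chi\gamma)'|\leq\tfrac1{100}.
\end{equation}
We use two kinds of letters.
\begin{itemize}
\item A \emph{gate} has $\sfr=\sfr'=0$, and $\sft$ is either a permutation matrix or a rotation by $\pm\arccos\frac35$ in a coordinate plane. We write $\sfe$ for the gate with $\sft=\Id$, and $\sfG_{ij}$ for the gate exchanging the lanes $i$ and $j$.
\item The letter $\Theta(\alpha\sigma)$ has $\sfr=-\sfr'=\alpha\sigma$ and $\sft=(\Id-\alpha^2\sigma^2)^{1/2}$. Here $\alpha\in\{a,-a,1\}$, and $\sigma$ is either the projection onto a non-empty set of lanes or $e_ie_j^\top+e_je_i^\top$ with $i\neq j$.
\end{itemize}
The letters with $\alpha=1$ are not regular and serve only as a tool. The remaining ones form our finite alphabet $\calA$. All their entries are rational. We let $\calF$ be the finite set of all Jacobi parameters of the operators $J_\omega$ with $\omega$ over $\calA$.

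A \emph{mirror of width $h$} is the word of length $l=8h+1$ formed by the letters $\Theta(\alpha\sigma)$, with $\sigma$ fixed and $\alpha$ running through the palindrome
\[
\underbrace{a,\dots,a}_{2h},\ \underbrace{a,-a,\dots,a,-a}_{2h},\ 1,\ \underbrace{-a,a,\dots,-a,a}_{2h},\ \underbrace{a,\dots,a}_{2h}.
\]
To \emph{open} a mirror is to replace the central $1$ by $a$. Non-regular letters will appear only as centres of mirrors. We write $w^\circ$ for the regular word obtained by opening all mirrors of $w$.

\begin{lemma}\label{lem:mirror}
There is a unimodular function $\mu$ of $k$, depending on $h$, such that every mirror $w$ of width $h$ satisfies
\[
R_w=\mu\sigma,\qquad R'_w=-\mu\sigma,\qquad T_w=\zeta^l(\Id-\sigma^2),\qquad S_{w^\circ}\simeq S_w .
\]
Moreover, $\mu\simeq\zeta e^{i\gamma}$ on $\Delta_0$.
\end{lemma}
\begin{proof}
In an eigenbasis of $\sigma$ the system \eqref{eq:wave} splits into scalar ones. For a scalar word, changing the signs of all $\alpha$ changes the sign of $R$. Hence $R'=-R$ for a palindrome. The letter with $\alpha=1$ transmits nothing. This gives the first three formulas, and it remains to treat the scalar case $\sigma=1$.

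For $\alpha=\pm a$ we can write \eqref{eq:wave} as
\begin{equation}\label{eq:transfer}
\binom{x_{j+1}}{y_{j+1}}=\frac1\rho\begin{pmatrix}\zeta&-\alpha\\-\alpha&\zeta^{-1}\end{pmatrix}\binom{x_j}{y_j}.
\end{equation}
The product of these matrices over a word has the diagonal entries $1/\overline T$ and $1/T$. So $|T|$ is at most $2$ divided by the modulus of the trace. The trace for one letter is $2\rho^{-1}\cos k$, and for the pair $a,-a$ it is $2-4\rho^{-2}\sin^2k$. Therefore the first block $u_0$ of $2h$ letters has exponentially small $T$ when $\cos k\geq\frac12$, and the second block has when $\sin k\geq\frac12$. By \eqref{eq:stable}, the word $u$ made of both blocks has $T_u\simeq0$. By Lemma~\ref{lem:weak}(b), both $w$ and $w^\circ$ have $T\simeq0$ and $R=-R'\simeq R_u$.

Let $k\in\Delta_0$. Then $\mu\simeq R_{u_0}$ for the same reason. Put $\beta=\zeta e^{i\gamma}$. The vector $(1,\beta)^\top$ is an eigenvector of the matrix in \eqref{eq:transfer} with $\alpha=a$, for the eigenvalue $\varkappa=\rho^{-1}(\cos k-\sqrt{\cos^2k-\rho^2})\in(0,1)$. The corresponding wave gives $\beta=R_{u_0}+T_{u_0}\varkappa^{2h}\beta\simeq R_{u_0}$.
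\end{proof}

We write $\sfU_{ij}$ for the mirror with $\sigma=e_ie_j^\top+e_je_i^\top$. It sends a wave arriving in one of the lanes $i,j$ back along the other. We write $\sfW_4$ for the mirror whose $\sigma$ projects onto lane $4$, and $\sfW^{(h)}$ for the one whose $\sigma$ projects onto the lanes $2,\dots,d$.

\subsection{The main result and its consequences}

\begin{theorem}\label{thm:words}
Let $K\subset\Delta_0$ be compact and let $\eta>0$. There are words $u_0,u_1,\dots$ over $\calA$, integers $M_j\geq2$ and a set $K_\infty\subset K$ with $|K\setminus K_\infty|<\eta$ such that
\begin{enumerate}[label=(\alph*)]
\item $u_{j+1}$ contains $M_j$ disjoint copies of $u_j$, and $\sup_j|u_j|/(M_0\cdots M_{j-1})<\infty$;
\item $\norm{T_{u_j}}\geq\frac12$ on $K_\infty$ for every $j$;
\item $T_{u_j}\to0$ in measure on $\Delta\setminus K$.
\end{enumerate}
\end{theorem}

The proof occupies the next two subsections. First we derive the spectral consequence.

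\begin{theorem}\label{thm:erg}
For $K$ and $K_\infty$ as above there is a shift invariant probability measure on $\calA^\ZZ$ such that almost every $\omega$ and its right half $\omega_+$ satisfy
\begin{equation}\label{eq:incl}
K_\infty\subset\calK(\omega_+)\subset\calK(\omega)\subset K .
\end{equation}
Consequently, Theorem~\ref{thm:A} holds.
\end{theorem}
\begin{proof}
By (a), the numbers $c_j=|u_j|/(M_0\cdots M_{j-1})$ are non-decreasing and have a finite limit $c$. For $i\geq j$ the copies of $u_j$ cover at least the fraction $c_j/c_i\geq c_j/c$ of $u_i$. Let $\mathbb P$ be a weak limit point of the invariant measures on the periodic orbits $\cdots u_iu_iu_i\cdots$.

The event that the site $0$ lies in a copy of $u_j$ depends on finitely many letters, so it has probability at least $c_j/c$. The events that $u_j$ occurs in $\omega$ decrease with $j$, and their probabilities tend to $1$. Thus each of them has probability $1$. By recurrence, almost surely every $u_j$ occurs in both halves of $\omega$. Also, since $|u_i|\to\infty$, almost surely every subword of $\omega$ is a subword of some $u_i$.

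Fix such an $\omega$. By (c) and Proposition~\ref{prop:ac}, $\calK(\omega_+)\subset K$. Reflecting the line replaces each $T_v$ by $T_v^\top$, so the same holds for the left half. Hence $\calK(\omega_+)\subset\calK(\omega)\subset K$. Let $Y=K_\infty\setminus\calK(\omega_+)$. By Proposition~\ref{prop:ac} and Lemma~\ref{lem:weak}(b), $T_{u_i}\to0$ in measure on $Y$ along some sequence of indices. By (b), $|Y|=0$. This proves \eqref{eq:incl}.

To get Theorem~\ref{thm:A}, take $K=\{k\in\Delta:2\cos2k\in G\}$ and use $\eta/4$ in place of $\eta$. Pass to an ergodic component of $\mathbb P$ for the square of the shift on which \eqref{eq:incl} holds almost surely, and apply Lemma~\ref{lem:szego}.
\end{proof}

\subsection{Two-ports with prescribed scattering data}
Let $\CC^4$ be the span of the first four lanes. A word $v$ is a \emph{filter with matrix $U$} if $R_vx=0$ and $T_vx=Ux\in\CC^4$ for all $x\in\CC^4$. Since $S_v$ is unitary and symmetric, the first four lanes are then decoupled from the others, and left-moving waves in them are transmitted by $U^\top$ without reflection. Concatenation of filters multiplies their matrices.

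We need the Solovay--Kitaev theorem \cite{DN}: \emph{if a finite set closed under inverses generates a dense subgroup of $SU(2)$, then for $0<\delta<\frac12$ every element of $SU(2)$ is within $\delta$ of a product of $O(\log^4(1/\delta))$ generators.} The same follows for $SO(3)$ by the double covering. Since $\arccos\frac35$ is an irrational multiple of $\pi$, the theorem applies to our rotations of any three lanes. Take $\delta=h^{-\log h}$. Then every rotation in a coordinate plane of $\RR^4$ is, up to a negligible error, equal to $\zeta^{-|v|}$ times the matrix of a filter $v$ made of at most $h$ gates.

\begin{lemma}\label{lem:filter}
Let $1\leq\Lambda\leq h^{300}$ be an integer and $N=\Lambda h$. Let $\varphi_1,\varphi_2,\varphi_3\in C_c^\infty(\Delta)$ be real, with $|\varphi_j'|\leq N$ and $|\varphi_j^{(s)}|\leq C_sN\Lambda^{s-1}$ for $s\geq2$. There is a filter $v$ with $|v|\leq CNh$ whose matrix satisfies
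\[
U\simeq\zeta^{|v|+2N}\mu^{12N}\diag(e^{i\varphi_1},e^{i\varphi_2},e^{i\varphi_3},*),
\]
where $*$ is a unimodular function.
\end{lemma}
\begin{proof}
For $1\leq j\leq4$ and $p\in\{0,1\}$ consider the word $z=\sfU_{56}\,\sfe^p\,\sfU_{j5}\,\sfG_{j6}$. A wave entering in lane $j$ turns back into lane $5$ at $\sfU_{j5}$, turns again into lane $6$ at $\sfU_{56}$, and is returned to lane $j$ by the gate. It acquires the factor $-\mu^2\zeta^{2p}\zeta^{|z|}$. In the other three lanes of $\CC^4$ the factor is $\zeta^{|z|}$. Concatenate four such words, one for each lane, with $p=1$ in exactly one chosen lane. We obtain a \emph{delay filter} of length $O(h)$. Apart from the scalar factor $-\mu^2\zeta^{\text{length}}$, it multiplies the chosen lane by $\xi=\zeta^2$.

Fix $j\leq3$ and extend $\varphi=\varphi_j$ to an odd $\pi$-periodic function. Then $e^{i\varphi}=\sum_n\hat c_n\xi^n$ with real $\hat c_n$. For $|n|>N$ we have $|\varphi'-2n|\geq|n|$, and the $s$th derivative of $1/(\varphi'-2n)$ is $O(\Lambda^s/|n|)$. Integrating by parts $s$ times gives $\hat c_n=O((\Lambda/|n|)^s)$. So $\delta=\sum_{|n|>N}|\hat c_n|$ is negligible. The real polynomial
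\[
P(\xi)=(1+\delta)^{-1}\sum_{|n|\leq N}\hat c_n\xi^{n+N}
\]
satisfies $|P|\leq1$ and $P\simeq\xi^Ne^{i\varphi}$ on the circle. By the Fej\'er--Riesz theorem there is a real polynomial $Q$ of degree at most $2N$ with $|P|^2+|Q|^2=1$ there.

Let $F=\sum_{n=0}^mF_n\xi^n$, with $m\geq1$ and $F_n\in\RR^2$, have unit norm on the circle. Then $F_0\perp F_m$. Choose $O\in SO(2)$ with $F_m\in\RR Oe_1$ and $F_0\in\RR Oe_2$. Then $\diag(\xi,1)^{-1}O^{-1}F$ is a polynomial of the same kind, of degree at most $m-1$. By induction, $(P,Q)^\top$ is the first column of a product
\[
O_{2N}\diag(\xi,1)O_{2N-1}\cdots\diag(\xi,1)O_0,\qquad O_n\in SO(2).
\]
This product is unitary and has determinant $\xi^{2N}$, so it is $\simeq\xi^N\diag(e^{i\varphi},e^{-i\varphi})$. We realize it in the lanes $j$ and $4$ by $2N$ delay filters and $2N+1$ approximate rotations. Doing so for $j=1,2,3$ in turn gives $v$.
\end{proof}

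A word $w$ is a \emph{two-port} if $\CC e_1\oplus\CC e_1$ reduces $S_w$. We then write $r_w$ and $t_w$ for the upper left entries of $R_w$ and $T_w$. Concatenations of two-ports are two-ports. The words $\sfe$ and $\sfW^{(h)}$ are two-ports with $r_w=0$ and $t_w=\zeta^{|w|}$. For any word $v$, the word $\sfW^{(h)}v\sfW^{(h)}$ is a two-port. For a two-port $w$ we have
\begin{equation}\label{eq:wall}
\norm{T_{w\sfW^{(h)}}}=|t_w| .
\end{equation}

\begin{proposition}\label{prop:port}
Let $1\leq\Lambda\leq h^{300}$ be an integer and $b=\Lambda h^3$. Let $\phi_1,\phi_2,\psi\in C_c^\infty(\Delta)$ be real, with $s$th derivatives bounded by $C_s\Lambda^s$ for $s\geq0$. There is a two-port $w$ with $|w|\leq2b$, all of whose mirrors have width $h$, such that $|t_w|\simeq|\cos\psi|$ on $\Delta$ and
\[
r_w\simeq\zeta^{2b}e^{i\phi_1}\sin\psi,\qquad t_w\simeq\zeta^{2b}e^{i\phi_2}\cos\psi\qquad\text{on }\Delta_0 .
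\]
\end{proposition}
\begin{proof}
Let $N=\Lambda h$ and define $\varphi_1,\varphi_2$ by
\begin{equation}\label{eq:phases}
2\varphi_1=\phi_1-\chi\cdot\big((48N+1)\gamma+k+\tfrac\pi2\big),\qquad
\varphi_1+\varphi_2=\phi_2-\chi\cdot\big((72N+2)\gamma+\pi\big).
\end{equation}
By \eqref{eq:gamma}, $|\varphi_j'|\leq\frac{48}{100}N+C\Lambda\leq N$. So Lemma~\ref{lem:filter} applies to $(\varphi_1,\varphi_2,0)$ and to $(\psi/2,-\psi/2,0)$. Follow the first filter by the second, conjugated by an approximate rotation through $\pi/4$ in the lanes $1,2$. We get a filter $v$ with $|v|\leq CNh$ and matrix
\begin{equation}\label{eq:U}
U\simeq\nu\,(V\oplus1\oplus*),\qquad \nu=\zeta^{|v|+4N}\mu^{24N},\qquad V=e^{i\psi X/2}\Phi,
\end{equation}
where $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\Phi=\diag(e^{i\varphi_1},e^{i\varphi_2})$. Put
\[
w_0=\sfU_{23}\,\sfW_4\;v\;\sfW_4\,\sfU_{12}\,\sfG_{13}.
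\]
Each of the six factors decouples $\CC^4$ from the other lanes. Within $\CC^4$, the mirrors leave only lane $1$ open on the left, and only lane $3$ on the right. Thanks to the last gate, $w_0$ is a two-port.

Consider the wave with input $(e_1,0)$. By Lemma~\ref{lem:weak}(a), we may replace $U$ by the right-hand side of \eqref{eq:U} in the relations between its amplitudes at the two ends of $v$, with a negligible error. Nothing enters $v$ from the right in lane $3$, so only a negligible amplitude enters it from the left in lane $2$. The wave therefore crosses $v$, turns at $\sfU_{12}$ and crosses $v$ backwards. Up to a scalar factor, this acts on the lanes $1,2$ as
\[
V^\top XV=\Phi\begin{pmatrix}i\sin\psi&\cos\psi\\ \cos\psi&i\sin\psi\end{pmatrix}\Phi .
\]
The component in lane $1$ leaves on the left. The component in lane $2$ turns at $\sfU_{23}$, crosses $v$ in lane $3$, and leaves on the right. Collecting the factors from Lemma~\ref{lem:mirror}, we obtain
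\[
r_{w_0}\simeq i\zeta^{6l}\nu^2\mu\,e^{2i\varphi_1}\sin\psi,\qquad
t_{w_0}\simeq-\zeta^{8l+1}\nu^3\mu^2e^{i(\varphi_1+\varphi_2)}\cos\psi .
\]
On $\Delta_0$ we have $\mu\simeq\zeta e^{i\gamma}$. With $L=|v|+28N$, the choice \eqref{eq:phases} gives there
\[
r_{w_0}\simeq\zeta^{6l+2L}e^{i\phi_1}\sin\psi,\qquad t_{w_0}\simeq\zeta^{8l+3L+3}e^{i\phi_2}\cos\psi .
\]
Since $l+L\leq Cb/h$, we can take $w=\sfe^{b-3l-L}\,w_0\,\sfe^{b-5l-2L-3}$. Finally, $|w_0|\leq8l+3L+3$, so $|w|\leq2b$.
\end{proof}

We shall use this mostly for small rational data.

\begin{corollary}\label{cor:weak}
Let $1\leq m\leq h^{200}$ be an integer, $b=mh^{24}$ and $h^{-1000}\leq\varepsilon\leq1$. Let $f,g$ be rational functions of $\zeta$ of degree at most $m$. Suppose that on a set $Y\subset\Delta_0$ the function $g$ is real and $|f|,|g|\leq\varepsilon$. There is a two-port $w$ with $|w|\leq2b$ and mirrors of width $h$ such that
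\[
r_w=\zeta^{2b}f+O(\varepsilon^2),\qquad t_w=\zeta^{2b}(1+ig)+O(\varepsilon^2)
\]
on $Y$ outside a set of measure $O(h^{-7})$.
\end{corollary}
\begin{proof}
Divide $\Delta_0$ into $mh^{14}$ intervals of equal length $\lambda$. Let $z_j$ be the finite zeros and poles of $f$ and $g$, with multiplicities, ignoring a function which vanishes identically. There are at most $4m$ of them. The function
\[
\theta(k)=\sum_j\frac{\lambda}{\lambda+|e^{ik}-z_j|}
\]
has integral at most $Cm\lambda\log(1/\lambda)\leq h^{-7}$. Discard the intervals on which $\theta>\frac1{10}$ everywhere. Their total length is $O(h^{-7})$. Discard also those which do not meet $Y$.

A remaining interval contains a point $k_0$ with $\theta(k_0)\leq\frac1{10}$, so that $|e^{ik_0}-z_j|\geq9\lambda$ for all $j$. In the disc $|\zeta-e^{ik_0}|\leq3\lambda$ we then have $\sum_j|\zeta-z_j|^{-1}\leq1/(5\lambda)$. Hence $\log f$ and $\log g$ have analytic branches in this disc, with oscillation at most $2$ and bounded imaginary parts. Since the interval meets $Y$, also $|f|,|g|\leq e^2$ there. By Cauchy's estimates, the functions
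\[
\phi_1=\Im\log f,\qquad \psi=|f|,\qquad \phi_2=\Re g
\]
have $s$th derivatives $O(\lambda^{-s})$ on the interval. If $f\equiv0$, we take $\phi_1=0$.

Multiply these functions by a smooth cut-off supported inside the interval and equal to $1$ outside the fraction $h^{-7}$ of it. Sum over the remaining intervals, and apply Proposition~\ref{prop:port} with $\Lambda=mh^{21}$.
\end{proof}

\subsection{The proof of the main result}
We start with the first order rule for composing almost transparent two-ports.

\begin{lemma}\label{lem:born}
Let $w=w_1\cdots w_N$ be a concatenation of two-ports and let $n_j$ be integers. At a given $k$, put $\delta_j=\zeta^{-n_j}t_{w_j}-1$ and $\varepsilon=\sum_j(|r_{w_j}|+|\delta_j|)$. If $\varepsilon$ is smaller than an absolute constant, then
\[
r_w=\sum_j\zeta^{2(n_1+\dots+n_{j-1})}r_{w_j}+O(\varepsilon^2),\qquad
\zeta^{-(n_1+\dots+n_N)}t_w=1+\sum_j\delta_j+O(\varepsilon^2).
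\]
\end{lemma}
\begin{proof}
For $|\zeta|=1$, if $(x_j,y_j)$ is a wave, then so is $(\bar y_j,\bar x_j)$. Hence the matrix
\[
\begin{pmatrix}1/t&\bar r/\bar t\\ r/t&1/\bar t\end{pmatrix}
\]
maps the amplitudes in lane $1$ at the right end of a two-port to those at its left end. For $w_j$ it equals $(\Id+E_j)\diag(\zeta^{-n_j},\zeta^{n_j})$, where $\norm{E_j}=O(|r_{w_j}|+|\delta_j|)$. The first column of $E_j$ is $(-\delta_j,r_{w_j})^\top$ up to quadratic terms. Multiply these matrices and expand to first order.
\end{proof}

The next definition is the inductive hypothesis. It says that the main part of the reflection comes from the two ends of the word and varies slowly with $k$, compared with $\zeta^n$.

\begin{definition}\label{def:core}
An \emph{$h$-core of size $n$ on $Y\subset\Delta_0$} is a word $w=\sfW^{(h)}v\sfW^{(h)}$, with $v$ over $\calA$ and $|w|\leq n\leq h^{200}$, which has the following property. There are an integer $1\leq m\leq nh^{-30}$ and rational functions $f_-,f_+,f_0$ of degree at most $m$ such that, on $Y$, the function $f_0$ is real and
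\[
|f_-|,|f_+|,|f_0|\leq h^{-1000},\qquad
|r_w-f_--\zeta^{2n}f_+|+|\zeta^{-n}t_w-1-if_0|\leq h^{-1500}.
\]
\end{definition}

\begin{proposition}\label{prop:step}
Let $K\subset\Delta_0$ be compact and let $w$ be an $h$-core of size $n$ on $Y\subset K$. Put $M=h^{45}$ and $h'=\lfloor h^{5/4}\rfloor$. There is an $h'$-core $w'$ of size $n'$ on a set $Y'\subset Y$ such that
\begin{enumerate}[label=(\alph*)]
\item $w'$ contains $M$ disjoint copies of $w^\circ$, and $n'\leq(1+1/h)Mn$;
\item $|Y\setminus Y'|\leq C/h$;
\item $T_{w'}\simeq0$ on $\Delta_h=\{k\in\Delta:\dist(k,K\cup\{0,\frac\pi2\})\geq1/h\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $m,f_\pm,f_0$ be as in Definition~\ref{def:core}, and put
\[
D=h^3,\quad b=mh^{24},\quad p=n+(4D+2)b,\quad q=\zeta^{2p},\quad Z=3D^2p,\quad n'=Mp+2Z .
\]
Since $(4D+2)b\leq6nh^{-3}$, we have $Mn\leq n'\leq(1+1/h)Mn$.

\emph{Step 1. Two auxiliary polynomials.} Define $c_s$ and $g_j$ by
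\[
\sum_{0\leq s<2D}c_sx^s=\frac{1-(\frac{1+x}2)^{2D}}{1-x},\qquad
1+\sum_{0<|j|\leq D}g_jx^j=\binom{2D}{D}^{-1}\frac{(1+x)^{2D}}{x^D}.
\]
All these coefficients lie in $[0,1]$. If $|x|=1$ and $|1-x|\geq1/h$, then $|\frac{1+x}2|^{2D}\leq e^{-h/4}$. Also $4^D\leq(2D+1)\binom{2D}D$. For such $x$, therefore,
\begin{equation}\label{eq:polys}
\sum_sc_sx^s=\frac1{1-x}+O(e^{-h/5}),\qquad \sum_{j\neq0}g_jx^j=-1+O(e^{-h/5}).
\end{equation}
The second formula lets us replace a scatterer at an occupied place by scatterers at other places. We remove from $Y$ the points where $|1-x|<1/h$ for one of $x=q$ and $x=q^{2D}\zeta^{\pm4b}$. These are non-zero powers of $\zeta$, so the removed set has measure $O(1/h)$.

\emph{Step 2. The layout.} We assign two-ports to non-overlapping intervals with integer endpoints in $[-Z,Mp+Z]$, and concatenate them in their order. The length of an interval will be the number $n_j$ of Lemma~\ref{lem:born}. It is never smaller than the length of the assigned word.
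\begin{enumerate}[label=(\roman*)]
\item Call $[\kappa p,\kappa p+n]$, $\kappa\in\ZZ$, the $\kappa$th \emph{slot}. Each slot with $0\leq\kappa<M$ gets a copy of $w$.
\item For $\iota\in\{0,1\}$, $0\leq s<2D$ and $0<|j|\leq D$, put
\[
\kappa=\iota M+s+2Dj,\qquad z_-=\kappa p-(-1)^\iota2jb,\qquad z_+=\kappa p+n+(-1)^\iota2jb .
\]
The interval $[z_\pm-b,z_\pm+b]$ gets the two-port of Corollary~\ref{cor:weak} with $f=(-1)^\iota c_sg_jf_\pm$, $g=0$ and $\varepsilon=h^{-1000}$.
\item The interval of length $2b$ centred at $-Z+p$ gets the two-port of Corollary~\ref{cor:weak} with $f=0$, $g=-Mf_0$ and $\varepsilon=Mh^{-1000}$.
\item Choose $\psi\in C_c^\infty(\Delta)$ equal to $0$ on $K$ and to $\pi/2$ on $\Delta_h$, satisfying the hypothesis of Proposition~\ref{prop:port} with $\Lambda=h$. Take the resulting two-port with $\phi_1=\phi_2=0$, followed by $\sfW^{(h)}$. It gets the interval of length $2h^4+l$ starting at $Mp+Z-p$.
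\item The first and the last interval of length $8h'+1$ get $\sfW^{(h')}$. Every remaining unit interval gets $\sfe$.
\end{enumerate}

We check that there are no overlaps. In (ii), $\kappa$ determines $(\iota,s,j)$. So each endpoint of a slot has at most one interval attached to it. That interval lies on one side of the endpoint, within distance $(2D+1)b$. Consecutive endpoints are at least $(4D+2)b$ apart. The interval lies inside the slot only if $(-1)^\iota j<0$, and then $\kappa<0$ or $\kappa\geq M$, so the slot carries no copy of $w$. All intervals in (i) and (ii) lie in $[-Z+2p,Mp+Z-2p]$. Those in (iii), (iv) and (v) fit because $b\leq p/h$ and $p\geq h^{30}$.

Let $\hat w$ be the resulting two-port. Then $|\hat w|\leq n'$.

\emph{Step 3. The cancellation.} There are $16h^6+1$ two-ports in (ii) and (iii). We remove their exceptional sets, and that of (iv), from $Y$. This costs measure $O(1/h)$. On the rest of $Y$, Lemma~\ref{lem:born} applies with $\varepsilon=O(Mh^{-1000})$, so its errors are $O(h^{-1910})$. The contribution of (iv) is negligible, and that of (v) is zero.

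The copies of $w$ contribute $r_w(1-q^M)/(1-q)$ to $\zeta^{-2Z}r_{\hat w}$. A two-port in (ii) contributes $\zeta^{2z_\pm}f+O(h^{-2000})$. For fixed $\iota$ and the sign $-$, the main terms sum to
\[
(-1)^\iota q^{\iota M}f_-\sum_sc_sq^s\sum_{j\neq0}g_j\big(q^{2D}\zeta^{-(-1)^\iota4b}\big)^j .
\]
By \eqref{eq:polys} this equals $-(-1)^\iota q^{\iota M}f_-/(1-q)$, up to a negligible error. The sign $+$ gives the same with $\zeta^{2n}f_+$ in place of $f_-$. Thus, with $E=r_w-f_--\zeta^{2n}f_+$,
\begin{equation}\label{eq:newr}
r_{\hat w}=\zeta^{2Z}E\,\frac{1-q^M}{1-q}+O(h^{-1910}).
\end{equation}

Let $\tau=\Im(\zeta^{-n}t_w)$. On the circle this is a rational function of degree $O(n)$, because $\overline{t_w(\zeta)}=t_w(1/\zeta)$. Since $|t_w|^2=1-|r_w|^2$, we have $\zeta^{-n}t_w=1+i\tau+O(h^{-2000})$ on $Y$. Taking (iii) into account, we get
\begin{equation}\label{eq:newt}
\zeta^{-n'}t_{\hat w}=1+iM(\tau-f_0)+O(h^{-1910}).
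\end{equation}

\emph{Step 4. The new core.} Let $w'$ be obtained from $\hat w$ by opening all mirrors except the two copies of $\sfW^{(h')}$. The opened mirrors have width $h$, and there are at most $n'\leq2h^{245}$ of them. Opening them one by one, we get $S_{w'}\simeq S_{\hat w}$ from Lemma~\ref{lem:mirror} and \eqref{eq:stable}. After one more negligible set is removed, \eqref{eq:newr} and \eqref{eq:newt} hold for $w'$ on a set $Y'$ satisfying (b). Define
\[
f'_-=\frac{\zeta^{2Z}E}{1-q},\qquad f'_+=-\frac{\zeta^{-2Z}E}{1-q},\qquad f'_0=M(\tau-f_0).
\]
Since $\zeta^{2n'}=q^M\zeta^{4Z}$, the main term in \eqref{eq:newr} is $f'_-+\zeta^{2n'}f'_+$. The three functions have degree at most $2Z+Cn\leq m':=h^7n$. On $Y'$ they are bounded by $Mh^{-1500}=h^{-1455}$. The inequalities
\[
m'h'^{30}\leq Mn\leq n'\leq h'^{200},\qquad h^{-1455}\leq h'^{-1000},\qquad Ch^{-1910}\leq h^{-1875}\leq h'^{-1500}
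\]
show that $w'$ is an $h'$-core of size $n'$ on $Y'$.

Property (a) holds by construction. By \eqref{eq:wall}, the word in (iv) has $T\simeq0$ on $\Delta_h$. Hence (c) follows from \eqref{eq:stable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:words}]
Let $h_0$ be large, and let $w_0=\sfW^{(h_0)}\sfe\cdots\sfe\,\sfW^{(h_0)}$ have length $n_0=h_0^{30}$. It is an $h_0$-core on $Y_0=K$, with $m=1$ and $f_\pm=f_0=0$. Proposition~\ref{prop:step} produces $h_j$-cores $w_j$ of sizes $n_j$ on decreasing sets $Y_j$, where $h_{j+1}=\lfloor h_j^{5/4}\rfloor$. Note that $\sum_j1/h_j\leq2/h_0$. Put $u_j=w_j^\circ$ and $M_j=h_j^{45}$. Then
\[
|u_j|\leq n_j\leq n_0M_0\cdots M_{j-1}\prod_i(1+1/h_i),
\]
which gives (a).

By Lemma~\ref{lem:mirror} and \eqref{eq:stable}, $\norm{S_{u_j}-S_{w_j}}\leq1/h_j$ outside a set of measure $1/h_j$. Together with Proposition~\ref{prop:step}(c), this gives (c). Let $K_\infty$ be $\bigcap_jY_j$ with all these sets removed. Since $|t_{w_j}|\geq\frac34$ on $Y_j$, (b) holds. Finally, $|K\setminus K_\infty|\leq C/h_0<\eta$ if $h_0$ is large enough.
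\end{proof}

\section{Examples and applications}\label{sec:4}

\subsection{Arbitrary essential supports on the half-line}\label{sec:half}
Without ergodicity each word needs to be used only once, so Proposition~\ref{prop:port} suffices.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $Y=\{k\in\Delta:2\cos2k\in G\}\subset\Delta_0$. For each $j\geq1$ choose $\psi_j\in C_c^\infty(\Delta)$ which, outside a set of measure $2^{-j}$, equals $0$ on $Y$ and $\pi/2$ on $\Delta\setminus Y$. Apply Proposition~\ref{prop:port} with $\psi=\psi_j$, $\phi_1=\phi_2=0$, $\Lambda=1$ and $h$ large depending on $j$, and append $\sfW^{(h)}$. We get a two-port $v_j$ and an integer $n_j$ such that, outside a set of measure $2^{1-j}$,
\[
|r_{v_j}|+|\zeta^{-n_j}t_{v_j}-1|\leq2^{-j}\ \text{ on }Y,\qquad
\norm{T_{v_j}}\leq2^{-j}\ \text{ on }\Delta\setminus Y,\qquad
\norm{S_{v_j}-S_{v_j^\circ}}\leq8^{-j}.
\]
Let $\omega=v_1^\circ v_2^\circ\cdots$. By Proposition~\ref{prop:ac}, $\calK(\omega)\subset Y$.

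For $m$ large and $n\geq m$, apply Lemma~\ref{lem:born} to $v_m\cdots v_n$. Then replace each $v_j$ by $v_j^\circ$, using Lemma~\ref{lem:weak}(c) with $s=2^{-j}$. This shows that $\norm{T_{v_m^\circ\cdots v_n^\circ}}\geq\frac12$ on $Y$ outside a set of measure $C2^{-m}$.

Deleting a prefix of $\omega$ does not change $\calK(\omega)$. So, by Proposition~\ref{prop:ac} and Lemma~\ref{lem:weak}(b), $T_{v_m^\circ\cdots v_n^\circ}\to0$ in measure on $Y\setminus\calK(\omega)$ as $n\to\infty$. Hence $|Y\setminus\calK(\omega)|\leq C2^{-m}$ for all large $m$, that is, $\calK(\omega)=Y$. By Lemma~\ref{lem:szego}, $\Sac(J_\omega)=G$.
\end{proof}

\subsection{A two-valued potential on a periodic graph}\label{sec:graph}
We encode the entries of $H_\omega$ as sums of values of a potential, and recover them by a Schur complement.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Apply Theorem~\ref{thm:erg} with $K$ nowhere dense and $\eta<|K|$, and pass to an ergodic component for the shift. By Lemma~\ref{lem:szego}, $\sac(H_\omega)$ is almost surely non-empty and nowhere dense. The entries of $H_\omega$ belong to a fixed finite set of rational numbers. Let $Q$ be a fixed positive multiple of $H_\omega\otimes\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ whose entries are even integers, and let the even integer $N$ bound their moduli. The matrix $Q$ is indexed by the sites $x\in\ZZ\times\{1,\dots,2d\}$. We call the first coordinate of a site its \emph{layer}, and write $x\sim y$ for distinct sites in the same or adjacent layers. Then $Q_{xy}=0$ unless $x\sim y$.

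\emph{The graph and the potential.} The \emph{base vertices} of $\Gamma$ are the pairs $(x,s)$ with $s=\pm1$, and $V=1$ on them. All other vertices are \emph{links}. Each link is adjacent to exactly two base vertices, and there are no other edges.
\begin{itemize}
\item If $x\sim y$, join $(x,s)$ and $(y,s')$ by $N$ links. Put $V=1$ on the first $(N+ss'Q_{xy})/2$ of them and $V=-1$ on the rest.
\item Join $(x,1)$ and $(x,-1)$ by $c$ links, where $c$ is a large constant. On these links put $V=\varsigma_n$, where $n$ is the layer of $x$. The $\varsigma_n$ are independent fair signs, independent also of $\omega$.
\end{itemize}
The graph is connected, periodic and non-random. The potential is ergodic, because the product of an ergodic system with a Bernoulli shift is ergodic.

Let $H=A_\Gamma+V$. Let $\calC$ be the block of $A_\Gamma$ which maps functions on links to functions on base vertices. Since $V^2=1$, the Schur complement formula shows that the compression of $(H-z)^{-1}$ to the base vertices is $(z^2-1)\calD(z)^{-1}$, where
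\[
\calD(z)=\calC(z+V)\calC^*-(z-1)(z^2-1).
\]
On the orthogonal complement of the invariant subspace generated by the base vertices we have $H=V$. Hence this compression determines $\Sac(H)$.

Put $\kappa=2N(6d-1)$ and $P(z)=(z-1)(z^2-1)-\kappa z$. The operator $\calD(z)$ preserves the odd functions $(x,s)\mapsto su_x$ and the even functions $(x,s)\mapsto u_x$. Summing over the links, we find that it acts on $u$ as $2Q-P(z)$ in the odd case, and as
\begin{equation}\label{eq:even}
(\calD(z)u)_x=\big(2c(z+\varsigma_n)-P(z)\big)u_x+2Nz\sum_{y\sim x}u_y
\end{equation}
in the even case. The odd part contributes the set $P^{-1}(\Sac(2Q))$ to $\Sac(H)$. Since $P$ is a real cubic polynomial, this set has positive measure and its essential closure is nowhere dense.

\emph{The even part contributes nothing.} We have $\norm H\leq1+\sqrt{2\kappa+2c}$. Choose $c$ so large that $\kappa\norm H\leq c$. Let $\phi$ be the indicator of a pair $\{(x,1),(x,-1)\}$. For a.e.\ $\lambda$ with $|\lambda|\leq\norm H$, the pointwise limit $u$ of $(H-\lambda-i\epsilon)^{-1}\phi$ on the base vertices exists as $\epsilon\to0^+$. It is even and satisfies $\calD(\lambda)u=(\lambda^2-1)\phi$.

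For each $\lambda$, one of the signs $\varsigma$ satisfies $|2c(\lambda+\varsigma)-P(\lambda)|\geq2c$. Fix $\varsigma$ and consider these $\lambda$. Almost surely, for every $L$ there are runs of $2L$ consecutive layers with $\varsigma_n=\varsigma$ on both sides of $x$. In such a run, \eqref{eq:even} gives $|u_y|\leq\frac12\max_{y'\sim y}|u_{y'}|$. Thus in the two middle layers $|u|\leq2^{-L}m_L$, where $m_L$ is the maximum of $|u|$ over the four layers bordering the two runs.

Multiply the equation for $u$ by $\bar u$, sum over the layers between the midpoints of the runs, and take imaginary parts. Since $\calD(\lambda)$ is real and symmetric, only boundary terms remain, and
\[
\big|(\lambda^2-1)\Im\langle u,\phi\rangle\big|\leq C4^{-L}m_L^2 .
\]
Boundary values of matrix elements of a resolvent obey a uniform weak type estimate, so $|\{\lambda:m_L>L\}|\leq C/L$. Letting $L\to\infty$, we get $\Im\langle u,\phi\rangle=0$ for a.e.\ $\lambda$.

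Consequently, $\sac(H)$ is compact, non-empty and nowhere dense. An essential closure has no isolated points, so $\sac(H)$ is a Cantor set.
\end{proof}

\end{document}
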